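\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Algebraic actions and shifts of finite type]{Algebraic actions and shifts of finite type: Symbolic covers and homoclinic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
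Summable homoclinic points are the usual tool for constructing symbolic covers of algebraic actions. We prove that covers of finite type cannot be obtained without them: if a finitely presented algebraic action of an amenable group has completely positive entropy and is a factor of a shift of finite type, then its summable homoclinic points are dense. For finite entropy actions of polycyclic-by-finite groups we prove the converse and construct equal-entropy symbolic covers. No expansiveness is assumed.

It follows that a principal $\Z^d$-action is a factor of a shift of finite type if and only if its polynomial is atoral. For primitive polynomials over the discrete Heisenberg group the corresponding condition is the existence of a central multiplier.
\end{abstract}
\maketitle

\section{Introduction}

Throughout this paper $\Gamma$ is a countably infinite group and $\T=\R/\Z$. We regard the points of $\T^\Gamma$ and $\R^\Gamma$ as formal sums $\sum_\gamma x_\gamma\gamma$, which can be multiplied from either side by elements of the group ring $\Z[\Gamma]$. A $k\times l$ matrix $A$ over $\Z[\Gamma]$ determines a compact abelian group of row vectors
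\[
X(A)=\{x\in(\T^\Gamma)^k: xA=0\},
\]
on which $\Gamma$ acts by the left shift $(\gamma x)_\delta=x_{\gamma^{-1}\delta}$. These are the \emph{finitely presented algebraic $\Gamma$-actions}. If $\Gamma$ is polycyclic-by-finite, then $\Z[\Gamma]$ is Noetherian \cite{Hall}, so that they include all algebraic actions with finitely generated dual module. The \emph{principal} action defined by $f\in\Z[\Gamma]$ is $X_f=X(f^*)$, where $f^*=\sum_\gamma f_\gamma\gamma^{-1}$.

\begin{defi}
A \emph{symbolic cover} of $X=X(A)$ is a subshift $\Sigma\subset\Omega^\Gamma$, with $\Omega$ finite, together with a continuous equivariant surjection $\Sigma\to X$. It is a \emph{cover of finite type} if $\Sigma$ is a shift of finite type, and an \emph{equal-entropy cover} if $\Sigma$ and $X$ have the same topological entropy.
\end{defi}

Since sofic shifts are factors of shifts of finite type, $X$ has a sofic cover if and only if it has a cover of finite type. Hyperbolic toral automorphisms have such covers because they have Markov partitions. Following Vershik \cite{Vershik}, one can also obtain covers by forming integer combinations of the translates of a homoclinic point, and this construction extends to expansive principal actions of larger groups (\cite{ES}, \cite{LS1}, \cite{DS}). It can survive the loss of expansiveness, provided that there is a \emph{summable} homoclinic point. This was discovered for the harmonic model in \cite{SV}, and the irreducible polynomials over $\Z^d$ admitting such points were identified in \cite{LSV} as the atoral ones. G\"oll, Schmidt and Verbitskiy \cite{GSV} gave the first nonabelian nonexpansive example. For $f=2-x^{-1}-y^{-1}$ over the discrete Heisenberg group $\h$ they made a formal inverse of $f$ summable by multiplying it with a central polynomial, and deduced that the full $2$-shift covers $X_f$.

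These results leave open what happens when the method fails. An irreducible nonhyperbolic ergodic toral automorphism has no nonzero homoclinic points at all, and this rules out covers of finite type (cf.\ \cite{LS1}, \cite{LiS}). That obstruction is already unavailable for $\Z^2$: the action defined by $3-u_1-u_1^{-1}-u_2-u_2^{-1}$ is Bernoulli \cite{RS} and has uncountably many homoclinic points \cite[Example 7.3]{LS1}, although only $0$ is summable. One might hope to cover it by some nonlinear construction.

We show that this is impossible. In Section \ref{s:sft} we prove, for every amenable group, that \emph{if $X(A)$ has a cover of finite type, then its quotient by the closure of the summable homoclinic group has zero entropy} (Theorem \ref{t:necessary}). For full shifts over torsion-free groups we show more: every covering map is, up to a constant, a block code followed by a homoclinic coding map (Theorem \ref{t:rigid}). The idea is to change a configuration independently at a random set of sites. A mass transport argument forces the covering map to respond \emph{linearly} to these changes, and a bounded linear function of independent signs has summable coefficients.

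Section \ref{s:covers} contains the converse for polycyclic-by-finite groups. The homoclinic points used there need not come from central multipliers, which removes the obstacle described in \cite[Remark 5.4]{GSV}. The outcome is Theorem \ref{t:main}: \emph{an action $X(A)$ with finite and completely positive entropy has a cover of finite type if and only if its summable homoclinic points are dense, and it is then a factor of a full shift and has an equal-entropy symbolic cover.} For expansive actions of these groups, density of the homoclinic group is equivalent to completely positive entropy by a theorem of Chung and Li \cite{CL}. Without expansiveness it is a real restriction.

In Section \ref{s:principal} we turn this into criteria for principal actions of $\Z^d$ and $\h$, with no hypothesis on entropy. For primitive $f\in\Z[\h]$ it turns out that the multiplier method of \cite{GSV} succeeds whenever a cover of finite type exists (Theorem \ref{t:heis}).

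\subsection{Notation}
We write $\eta$ for coordinatewise reduction modulo $1$, and $A^*$ for the transpose of $A$ with $*$ applied to each entry. Every character of $(\T^\Gamma)^k$ has the form $x\mapsto(xm)_1\in\T$ for a column $m\in\Z[\Gamma]^k$, and the annihilator of $X(A)$ is $A\Z[\Gamma]^l$. A column $m$ annihilates an invariant set $Y$ if and only if $xm=0$ for all $x\in Y$.

If $\Gamma$ is amenable, $(F_n)$ denotes a right F\o lner sequence, so that $|F_nK\smallsetminus F_n|=o(|F_n|)$ for each finite $K\subset\Gamma$. For a compact metric $\Gamma$-space $(Y,d)$ let $\sep(Y,F,\varepsilon)$ be the largest size of a subset in which distinct points $p,p'$ satisfy $d(\gamma^{-1}p,\gamma^{-1}p')>\varepsilon$ for some $\gamma\in F$. The topological entropy is
\[
\ent(Y)=\sup_{\varepsilon>0}\,\limsup_{n\to\infty}|F_n|^{-1}\log\sep(Y,F_n,\varepsilon).
\]
Replacing $d$ by a continuous pseudometric can only decrease this quantity. On subsets of $(\T^\Gamma)^k$ we use the pseudometric given by the maximum distance between the $k$ coordinates at $1\in\Gamma$. We say that $X(A)$ has \emph{completely positive entropy} if its quotient by every proper closed invariant subgroup has positive entropy. By \cite{CL} this agrees with the measure-theoretic notion for Haar measure.

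A finite set $W\ni1$ is a \emph{window} for a shift of finite type $\Sigma$ if membership in $\Sigma$ is decided by the restrictions of a configuration to the sets $\gamma W$, $\gamma\in\Gamma$, taken one at a time.

\section{Homoclinic points and coding maps}\label{s:coding}

\begin{defi}
A point of $X=X(A)$ is a \emph{summable homoclinic point} if the distances of its coordinates from $0$ are summable over $\Gamma$. These points form an invariant subgroup $\Delta^1(X)$.
\end{defi}

An integer-valued summable function has finite support. Hence $\Delta^1(X)=\eta(L_A)$, where
\[
L_A=\{w\in\ell^1(\Gamma,\R)^k:wA\in\Z[\Gamma]^l\}.
\]
Let $V$ be an $n\times k$ matrix with rows in $L_A$. The associated \emph{coding map} is the equivariant homomorphism
\[
\xi_V\colon\ell^\infty(\Gamma,\Z)^n\longrightarrow X,\qquad\xi_V(v)=\eta(vV).
\]
It takes values in $X$ because $(vV)A=v(VA)$ is integral. Since $V$ is summable, $\xi_V$ is continuous on each of the full shifts $\Sigma_N=(\{-N,\dots,N\}^\Gamma)^n$.

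We call $A$ \emph{injective} if $vA\ne0$ for every nonzero row $v\in\ell^2(\Gamma,\R)^k$. The following facts are known (\cite{Elek}, \cite{CT}); we include their short proofs.

\begin{lemm}\label{l:injective}
Suppose that $\Gamma$ is amenable and that $A$ is not injective. Then
\begin{enumerate}
\item $vA=0$ for some nonzero $v\in\Z[\Gamma]^k$;
\item $X(A)$ has infinite entropy, and hence no symbolic cover.
\end{enumerate}
\end{lemm}

\begin{proof}
The orthogonal projection onto the $\ell^2$-kernel of $A$ is nonzero and commutes with the left shift. Its compression to the functions supported in a finite set $F$ is therefore a positive contraction of trace $c|F|$, where $c>0$ is independent of $F$. So the restrictions $1_Fv$ of the elements of the kernel form a space of dimension at least $c|F|$. If the finite set $D$ contains the supports of the entries of $A$, then $(1_Fv)A$ is supported in $FD\cap(\Gamma\smallsetminus F)D$. For $F=F_n$ this set has size $o(|F_n|)$. Thus $vA=0$ has a nonzero finitely supported real solution, and hence an integral one.

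Let $v$ be such a solution, with support $K$. For large $n$ the set $F_n$ contains $r\ge|F_n|/(2|K|^2)$ disjoint translates $s_iK$. The points $\eta(\sum_it_is_iv)$, $t_i\in\R$, lie in $X(A)$, so that $\sep(X(A),F_n,\varepsilon)\ge\lfloor1/(2\varepsilon)\rfloor^r$. This proves (2).
\end{proof}

\section{Maps from shifts of finite type}\label{s:sft}

\begin{theo}\label{t:necessary}
Let $\Gamma$ be amenable, and suppose that $X=X(A)$ has a cover of finite type. Then $Q=X/\overline{\Delta^1(X)}$ has zero entropy.

More precisely, let the cover have alphabet $\Omega$ and window $W$, and fix a metric on $Q$. For every $\varepsilon>0$ there is a finite set $K\ni1$ such that, for all finite $F\subset\Gamma$,
\begin{equation}\label{eq:boundary}
\sep(Q,F^\circ,\varepsilon)\le|\Omega|^{|FW^{-1}W\smallsetminus F|},\qquad\text{where }F^\circ=\{\gamma:\gamma K\subset F\}.
\end{equation}
\end{theo}

\begin{coro}\label{c:dense}
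If $\Gamma$ is amenable and $X=X(A)$ has completely positive entropy and a cover of finite type, then $\Delta^1(X)$ is dense in $X$.
\end{coro}

The next theorem does not require amenability.

\begin{theo}\label{t:rigid}
Let $\Gamma$ be torsion-free and $A$ injective. Every continuous equivariant map $\phi\colon\Omega^\Gamma\to X(A)$ has the form
\[
\phi=x_0+\xi_V\circ\Psi,
\]
where $x_0$ is a fixed point, $\Psi\colon\Omega^\Gamma\to(\{0,1\}^\Gamma)^n$ is a sliding block code, and $\xi_V$ is a coding map.
\end{theo}

We prepare the proofs. Let $\Sigma\subset\Omega^\Gamma$ be a shift of finite type and $\phi\colon\Sigma\to X(A)$ a continuous equivariant map. As $\Sigma$ is zero-dimensional, there is a continuous $u\colon\Sigma\to\R^k$ with $\eta(u(a))=\phi(a)_1$. Put
\[
U(a)_\gamma=u(\gamma^{-1}a),\qquad c(a)=U(a)A .
\]
The maps $U$ and $c$ are equivariant, $\eta\circ U=\phi$, and the Euclidean norms $|U(a)_\gamma|$ are bounded by a constant $C$. The function $a\mapsto c(a)_1$ is continuous and takes values in $\Z^l$, so it depends on finitely many coordinates. In the next proof and in that of Theorem \ref{t:rigid} we choose the window $W$ so large that
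\begin{equation}\label{eq:local}
c(a)_\gamma\text{ depends only on the restriction of $a$ to }\gamma W.
\end{equation}

\begin{prop}\label{p:key}
Let $A$ be injective and let $\mu$ be an invariant probability measure on $\Sigma$. If $a\in\supp\mu$ and $b\in\Sigma$ differ in finitely many coordinates, then $U(b)-U(a)\in L_A$. In particular, $\phi(b)-\phi(a)$ is a summable homoclinic point.
\end{prop}

Continuity of $\phi$ alone gives only that $U(b)-U(a)$ vanishes at infinity.

\begin{proof}
Let $D\ne\varnothing$ be the set on which $a$ and $b$ differ, and put $E=DW^{-1}W$. By \eqref{eq:local}, $\psi=c(b)-c(a)\in\Z[\Gamma]^l$ is supported in $DW^{-1}$.

\smallskip
\emph{Step 1: Independent replacements.} Choose $e\in\Sigma$ according to $\mu$, and independently toss a fair coin $t_\gamma\in\{0,1\}$ for every $\gamma\in\Gamma$. Let $S=S(e,t)$ be the set of all $s\in\Gamma$ such that $e$ agrees with $sa$ on $sE$, $t_s=1$, and $t$ vanishes on $sEE^{-1}\smallsetminus\{s\}$. The sets $sE$, $s\in S$, are disjoint. The set $S$ depends equivariantly on $(e,t)$, and $\rho=\mathbb P(1\in S)>0$ because $a\in\supp\mu$.

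For $T\subset S$ let $e^T$ be obtained from $e$ by writing $sb$ in place of $sa$ on $sD$, for every $s\in T$. A set $\gamma W$ which meets $sD$ is contained in $sE$. Consequently
\begin{equation}\label{eq:additive}
e^T\in\Sigma\qquad\text{and}\qquad c(e^T)=c(e)+\sum_{s\in T}s\psi .
\end{equation}

\emph{Step 2: Fourier expansion.} Fix $(e,t)$, and give the space $\{0,1\}^S$ of subsets $T\subset S$ the uniform product measure. Put $\chi_s(T)=1$ if $s\in T$ and $\chi_s(T)=-1$ otherwise. The products $\chi_B=\prod_{s\in B}\chi_s$, with $B\subset S$ finite, form an orthonormal basis. Define $v^B\in\ell^\infty(\Gamma,\R)^k$ by
\[
v^B_\gamma=\int U(e^T)_\gamma\,\chi_B(T)\,dT .
\]
Parseval's identity gives $\sum_B|v^B_\gamma|^2\le C^2$ for every $\gamma$, and \eqref{eq:additive} gives
\begin{equation}\label{eq:walsh}
v^{\{s\}}A=\tfrac12s\psi\quad(s\in S),\qquad v^BA=0\quad(|B|\ge2).
\end{equation}

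\emph{Step 3: Mass transport.} We convert square summability in $B$ into square summability in $\gamma$ by the mass transport principle (cf.\ \cite{BLPS}). Put
\[
M(\gamma,s)=\sum_{B\ni s}|v^B_\gamma|^2/|B|,
\]
which is zero if $s\notin S$. Then $\sum_sM(\gamma,s)\le C^2$. The law of $(e,t)$ is invariant and our construction is equivariant, so that $\mathbb E\,M(\gamma,1)=\mathbb E\,M(1,\gamma^{-1})$. Hence
\[
\mathbb E\sum_\gamma M(\gamma,1)=\mathbb E\sum_sM(1,s)\le C^2 .
\]
By invariance, almost surely $\sum_\gamma M(\gamma,s)<\infty$ for every $s$, and so $v^B\in\ell^2(\Gamma,\R)^k$ for all nonempty finite $B\subset S$.

Now we use the injectivity of $A$. By \eqref{eq:walsh}, almost surely $v^B=0$ whenever $|B|\ge2$. Moreover the equation $wA=\psi$ has a solution $w\in\ell^2(\Gamma,\R)^k$. This solution is unique, so it does not depend on $(e,t)$, and $v^{\{s\}}=\frac12sw$. For almost every $(e,t)$ and all $\gamma$ we thus have
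\begin{equation}\label{eq:linear}
U(e^T)_\gamma=v^\varnothing_\gamma+\frac12\sum_{s\in S}\chi_s(T)\,w_{s^{-1}\gamma}
\end{equation}
in $L^2(dT)$.

\smallskip
\emph{Step 4: Summability.} Take $\gamma=1$ in \eqref{eq:linear} and condition on the signs $\chi_s$ with $s$ in a finite subset of $S$. The result is bounded by $C$ for every choice of these signs. Each component $w^{(i)}$ of $w$ therefore satisfies $\sum_{s\in S}|w^{(i)}_{s^{-1}}|\le2C$ almost surely. Taking expectations, we find that $\rho\|w^{(i)}\|_1\le2C$. Hence $w\in L_A$.

Suppose that $1\in S$. By \eqref{eq:linear}, $U(e^{T\cup\{1\}})-U(e^{T\smallsetminus\{1\}})=w$ for almost every $T$. Every coordinate of the left hand side is continuous in $T$, so this also holds for $T=\varnothing$. We have shown that, for $\mu$-almost every $e$ which agrees with $a$ on $E$, replacing $a$ by $b$ on $D$ adds $w$ to $U(e)$. Since $a\in\supp\mu$, it is a limit of such points $e$. Therefore $U(b)-U(a)=w$.
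\end{proof}

\begin{proof}[Proof of Theorem \ref{t:necessary}]
We combine Proposition \ref{p:key} with the familiar count of boundary patterns (cf.\ \cite{Schmidt}, \cite{BGL}). Let $\phi\colon\Sigma\to X$ be the cover and $\bar\phi\colon\Sigma\to Q$ the induced map. By Lemma \ref{l:injective}, $A$ is injective. Lifting the Haar measure of $X$ to $\Sigma$ and averaging over F\o lner sets, we obtain an invariant probability measure $\mu$ with $\phi(\supp\mu)=X$. Choose $K$ so that configurations which agree on $K$ have $\bar\phi$-images at distance at most $\varepsilon$.

Let $a,a'\in\supp\mu$ agree on $FW^{-1}W\smallsetminus F$. The configuration $b$ which equals $a'$ on $F$ and $a$ elsewhere belongs to $\Sigma$, and Proposition \ref{p:key} shows that $\bar\phi(b)=\bar\phi(a)$. As $b$ agrees with $a'$ on $F$, we get $d(\gamma^{-1}\bar\phi(a),\gamma^{-1}\bar\phi(a'))\le\varepsilon$ for all $\gamma\in F^\circ$. This proves \eqref{eq:boundary}. Taking $F=F_nK$ we see that $\ent(Q)=0$.
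\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Name one of the symbols $0$, and call the set of sites carrying other symbols the support of a configuration. For $p\in\Omega^\Gamma$ with finite nonempty support $B$ put
\[
w_p=\sum_{B'\subset B}(-1)^{|B\smallsetminus B'|}\,U(p1_{B'}),
\]
where $p1_{B'}$ equals $p$ on $B'$ and $0$ elsewhere. The signs sum to zero, so Proposition \ref{p:key}, applied to the uniform product measure, shows that $w_p\in L_A$. By \eqref{eq:local}, $(w_pA)_\gamma=0$ unless $B\subset\gamma W$. Since $A$ is injective, the configurations $p$ with $w_p\ne0$ form finitely many orbits, and these are free because $\Gamma$ is torsion-free.

Let $p_1,\dots,p_n$ represent these orbits and let $V$ have the rows $w_{p_i}$. Set $\Psi(a)_{i,\gamma}=1$ if $a$ agrees with $\gamma p_i$ on the support of $\gamma p_i$, and $\Psi(a)_{i,\gamma}=0$ otherwise. M\"obius inversion gives $U(a)=U(0)+\Psi(a)V$ for finitely supported $a$, and by continuity for all $a$. It remains to apply $\eta$.
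\end{proof}

\section{Symbolic covers}\label{s:covers}

In this section $\Gamma$ is polycyclic-by-finite.

\begin{theo}\label{t:main}
The following conditions on $X=X(A)$ are equivalent.
\begin{enumerate}
\item $X$ has completely positive entropy and a cover of finite type;
\item $X$ is a factor of a full shift;
\item $A$ is injective and $\Delta^1(X)$ is dense in $X$;
\item There are a coding map $\xi_V$, an integer $N$ and a subshift $\Sigma\subset\Sigma_N$ such that $\xi_V(\Sigma)=X$ and $\ent(\Sigma)=\ent(X)$.
\end{enumerate}
If they hold, $X$ has covers of finite type with entropy arbitrarily close to $\ent(X)$.
\end{theo}

Recall that injectivity of $A$ is automatic if $\ent(X)<\infty$. The main step in the proof is the following result.

\begin{prop}\label{p:cover}
Let $A$ be injective, let $\xi_V$ be a coding map, and let $Y$ be the closure of $\xi_V(\Z[\Gamma]^n)$. For large $N$ there is a subshift $\Sigma\subset\Sigma_N$ with $\xi_V(\Sigma)=\xi_V(\Sigma_N)=Y$ and $\ent(\Sigma)=\ent(Y)$.
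\end{prop}

\begin{proof}
\emph{Step 1: Surjectivity.} By continuity, $\xi_V(\Sigma_N)\subset Y$ for all $N$. For the reverse inclusion we may add zero rows to $V$ and assume that it consists of $k\times k$ blocks $V_1,\dots,V_r$.

The ring $\mathcal R$ of $k\times k$ matrices over $\Z[\Gamma]$ is Noetherian. It is semiprime, since $GG^*G\ne0$ whenever $G\ne0$. By Goldie's theorem \cite[Chapter 2]{MR} it satisfies the left Ore condition with respect to its regular elements, i.e., those which are neither left nor right zero-divisors. The matrix $P=AA^*$ is injective and self-adjoint, hence regular, and $V_iP=(V_iA)A^*\in\mathcal R$. So there are $B_i,C_i\in\mathcal R$, with $B_i$ regular, such that $B_iV_iP=C_iP$. Injectivity of $P$ gives $B_iV_i=C_i$. If $B$ is the block diagonal matrix formed from the $B_i$, then
\[
BV=C
\]
is a matrix over $\Z[\Gamma]$. Regularity of the $B_i$ and Lemma \ref{l:injective} (1), applied to $B^*$, show that $B$ annihilates no nonzero column in $\ell^2(\Gamma,\R)^n$.

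Consider the closed subgroup $Y'=X(B)C$ of $(\T^\Gamma)^k$. If $\tilde y$ is a lift of $y\in X(B)$ with entries in $[-\frac12,\frac12]$, then $v=\tilde yB$ lies in $\Sigma_N$ for an $N$ depending only on $B$, and $\xi_V(v)=\eta(\tilde yC)=yC$. Thus
\[
Y'\subset\xi_V(\Sigma_N)\subset Y.
\]
Let $m$ annihilate $Y'$. Then $Cm$ annihilates $X(B)$, so that $Cm=Bm'$ with $m'\in\Z[\Gamma]^n$. Hence $B(Vm-m')=0$, and $Vm=m'$ is integral. This means that $m$ annihilates $Y$. By duality $Y'=Y$.

\smallskip
\emph{Step 2: Reduction.} As in \cite{ES} we select lexicographically reduced representatives. Let $\Gamma_0$ be a poly-$\Z$ subgroup of finite index. It has a left-invariant total order, and therefore $\{1,\dots,n\}\times\Gamma$ has a total order which is invariant under left multiplication by $\Gamma_0$. For $g\in\Z[\Gamma]^n$ write $g>0$ if its first nonzero coefficient is positive. Let $J=\Z[\Gamma]^n\cap\ker\xi_V$ and
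\[
\Sigma^0=\{v\in\Sigma_N:v-g\notin\Sigma_N\text{ for all }g\in J\text{ with }g>0\}.
\]
This set is closed and $\Gamma_0$-invariant. Given $v\in\Sigma_N$ and a finite set $F$, take the largest of the finitely many $g\in J$ which are supported in $F$ and satisfy $v-g\in\Sigma_N$. Then $v-g$ has the same image as $v$ and obeys all those conditions defining $\Sigma^0$ which are supported in $F$. By compactness, $\xi_V(\Sigma^0)=Y$. Let $\Sigma$ be the union of the finitely many translates of $\Sigma^0$.

Put $H_F=\{\xi_V(v1_F):v\in\Sigma_N\}\subset Y$. If $v,v'\in\Sigma^0$ and $g=(v-v')1_F$ lies in $J$, then $v-g$ and $v'+g$ belong to $\Sigma_N$, which forces $g=0$. The same is true for each translate of $\Sigma^0$. Hence $\Sigma$ has at most $[\Gamma:\Gamma_0]\,|H_F|$ patterns on $F$.

\smallskip
\emph{Step 3: Entropy.} Let $\|A\|_1$ be the sum of the $\ell^1$-norms of the entries of $A$, let $D$ be the union of their supports, and fix $0<\varepsilon<1/\|A\|_1$. Choose a finite set $K\ni1$ outside which the entries of $V$ have total mass at most $\varepsilon/(2N)$.

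Suppose that $x,x'\in H_F$ are within $\varepsilon$ of each other at every site of $F$, and let $w$ be the lift of $x-x'$ with entries in $[-\frac12,\frac12)$. Then $w\in L_A$, and its entries have modulus at most $\varepsilon$ outside $FK\smallsetminus F$. So the integer vector $wA$ is supported in $(FK\smallsetminus F)D$, and its entries are bounded by $\|A\|_1$. Since $wA$ determines $w$, this limits the number of possible differences $x-x'$. Comparing the points of $H_F$ with those of a maximal separated subset, we obtain
\[
|H_F|\le\sep(Y,F,\varepsilon)\,(2\|A\|_1+1)^{\,l\,|D|\,|FK\smallsetminus F|}.
\]
With $F=F_n$ this yields $\ent(\Sigma)\le\ent(Y)$. The opposite inequality holds because $Y$ is a factor of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:injective} and Corollary \ref{c:dense} show that (1) implies (3). Under (3) the map $w\mapsto wA$ embeds the left module $L_A$ in $\Z[\Gamma]^l$, so that $L_A$ is finitely generated. Taking generators as the rows of $V$, we obtain (4) from Proposition \ref{p:cover}. Clearly (4) implies (2).

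A factor of a full shift with more than one point has positive entropy: there are two patterns on a finite set whose cylinders have disjoint images, and they can be placed independently on disjoint translates of that set. Hence (2) implies (1).

Finally, the shifts of finite type in $\Sigma_N$ defined by the patterns of $\Sigma$ on larger and larger windows are mapped onto $X$ by $\xi_V$, and their entropies decrease to $\ent(\Sigma)$.
\end{proof}

\section{Principal actions}\label{s:principal}

The discrete Heisenberg group $\h$ is generated by $x,y,z$, with $z$ central and $xy=zyx$. For $\Z^d$ and $\h$ we can dispense with assumptions on entropy, because the right hand side of \eqref{eq:boundary} does not depend on $\varepsilon$.

\begin{lemm}\label{l:plane}
Let $\Gamma=\Z^d$ and let $\Lambda$ be a coordinate hyperplane, or let $\Gamma=\h$ and $\Lambda=\langle x,z\rangle$. Suppose that $X_f$ has a cover of finite type and that $m\in\Z[\Gamma]$ annihilates $\Delta^1(X_f)$. Then $mh\in f^*\Z[\Gamma]$ for some nonzero $h\in\Z[\Lambda]$.
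\end{lemm}

\begin{proof}
Let $F_n$ be $[-n,n]^d$ in the first case and $\{x^iy^jz^r:|i|,|j|\le n,\ |r|\le n^2\}$ in the second. In the notation of Theorem \ref{t:necessary}, $|F_nW^{-1}W\smallsetminus F_n|\le C|F_n\cap\Lambda|$ with $C$ depending only on $W$. For each fixed $K$ we have $|F_n^\circ\cap\Lambda|/|F_n\cap\Lambda|\to1$.

Right multiplication by $m$, followed by restriction to $\Lambda$, defines a continuous homomorphism $Q\to\T^\Lambda$. If no $h$ as in the statement exists, its dual is injective and the homomorphism is onto. Given $q\ge2$, choose $\varepsilon$ so small that the values of the character $m$ at points of $Q$ at distance at most $\varepsilon$ differ by less than $1/q$. Then $\sep(Q,F_n^\circ,\varepsilon)\ge q^{|F_n^\circ\cap\Lambda|}$. Letting $n\to\infty$ in \eqref{eq:boundary}, we obtain $q\le|\Omega|^C$ for every $q$, which is absurd.
\end{proof}

\subsection{The commutative case}
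We identify $R_d=\Z[\Z^d]$ with the Laurent polynomials in $u_1,\dots,u_d$. Let $\s\subset\C$ be the unit circle and $\mathsf U(f)$ the zero set of $f$ in $\s^d$. We call $f$ \emph{atoral} if $\dim\mathsf U(f)\le d-2$, where $\dim\varnothing=-1$. This holds if and only if every irreducible factor of $f$ is atoral. We use the theorem of Lind, Schmidt and Verbitskiy \cite[Proposition 2.2 and Theorem 3.2]{LSV} that, \emph{for irreducible $p\in R_d$, $\Delta^1(X_p)\ne\{0\}$ if and only if $p$ is atoral}.

\begin{theo}\label{t:Zd}
For nonzero $f\in R_d$ the following conditions are equivalent.
\begin{enumerate}
\item $X_f$ has a cover of finite type;
\item $X_f$ is a factor of a full shift;
\item $f$ is atoral.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (1), and suppose that an irreducible factor $p$ of $f$ is not atoral. Multiplication by $(f/p)^*$ maps $X_f$ onto $X_p$, so $X_p$ has a cover of finite type. As $\Delta^1(X_p)=\{0\}$, Lemma \ref{l:plane} with $m=1$ shows that each coordinate hyperplane supports a nonzero multiple of $p^*$. Then $p$ has only one term and $\mathsf U(p)=\varnothing$, a contradiction. This proves (3).

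Assume (3). For each irreducible factor $p$ of $f$, the ideal $L_{p^*}p^*$ of $R_d$ strictly contains $(p^*)$. It therefore lies in no principal prime ideal, and by prime avoidance it contains an element coprime to $f^*$. Multiplying such elements we find $w\in\ell^1(\Z^d,\R)$ for which $g=wf^*$ lies in $R_d$ and is coprime to $f^*$. If $m$ annihilates $\Delta^1(X_f)$, then $wm\in R_d$, so that $f^*$ divides $gm$ and hence $m$. Thus $\Delta^1(X_f)$ is dense. By Lemma \ref{l:injective} (1), $f^*$ is injective, and Theorem \ref{t:main} gives (2). Obviously (2) implies (1).
\end{proof}

\begin{coro}
A finitely presented algebraic $\Z^d$-action is a factor of a full shift if and only if every associated prime of its dual module $M$ is generated by an atoral polynomial.
\end{coro}

\begin{proof}
If the action is a factor of a full shift, so is the dual of $R_d/\mathfrak p\subset M$ for each associated prime $\mathfrak p$. This factor has finite positive entropy, so $\mathfrak p$ is nonzero and principal by \cite{LSW}, and Theorem \ref{t:Zd} applies.

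Conversely, let the associated primes be $(p_1),\dots,(p_r)$ with each $p_i$ atoral. Inverting the elements outside their union turns $R_d$ into a principal ideal domain and is injective on $M$. After clearing denominators, $M$ embeds in a finite direct sum of modules $R_d/(p_i^j)$. Their duals are factors of full shifts by Theorem \ref{t:Zd}.
\end{proof}

\subsection{The discrete Heisenberg group}
We call $f=\sum f_{i,j}(z)x^iy^j\in\Z[\h]$ \emph{primitive} if the coefficients $f_{i,j}$ have no common nonunit factor in $\Z[z^{\pm1}]$. For primitive $f$ we have the form of Gauss' lemma due to Hayes (cf.\ \cite[Lemma 5.2]{GSV}, \cite{LS2}):
\begin{equation}\label{eq:gauss}
\text{if }0\ne g\in\Z[z^{\pm1}]\text{ and }gm\in f^*\Z[\h],\text{ then }m\in f^*\Z[\h].
\end{equation}
Indeed, for each prime factor $p$ of $g$ the ring $\Z[\h]/p\Z[\h]$ is a domain in which $f^*$ is nonzero, so these factors can be cancelled one by one. Since $\Z[\h]$ is itself a domain, Lemma \ref{l:injective} (1) shows that its nonzero elements act injectively on $\ell^2(\h,\R)$ from either side.

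\begin{theo}\label{t:heis}
For primitive $f\in\Z[\h]$ the following conditions are equivalent.
\begin{enumerate}
\item $X_f$ has a cover of finite type;
\item $X_f$ satisfies the conditions of Theorem \ref{t:main};
\item There are $w\in\ell^1(\h,\R)$ and a nonzero $g\in\Z[z^{\pm1}]$ with $wf^*=g$;
\item There are $c>0$ and a nonzero $g\in\Z[z^{\pm1}]$ such that $\|vf^*\|_2\ge c\|vg\|_2$ for all $v\in\ell^2(\h,\C)$.
\end{enumerate}
\end{theo}

A polynomial $g$ as in (3) is a \emph{central multiplier}. By \cite{DS}, expansiveness is the case $g=1$. Note that (3) gives $(f^*w-g)f^*=0$, and hence $f^*w=g$. This leads to a link with the local algebras $\ell^1(\h,\C)/\mathcal J_\theta$ used in \cite{GSV} to study expansiveness, where $\mathcal J_\theta$ is the closed ideal generated by $z-\theta$.

\begin{coro}\label{c:allan}
If $f$ is primitive and $X_f$ has a cover of finite type, then $f$ is invertible modulo $\mathcal J_\theta$ for all $\theta\in\s$ outside a finite set of algebraic numbers.
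\end{coro}

\begin{proof}
We have $fw^*=w^*f=g^*$, and $g^*$ is congruent to the scalar $g^*(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heis}]
Put $R=\Q(z)\otimes_{\Z[z^{\pm1}]}\Z[\h]$. Clearly (2) implies (1).

\smallskip
(1) $\Rightarrow$ (2). After applying an automorphism of $\h$ we may assume that distinct pairs $(i,j)$ with $f_{i,j}\ne0$ have distinct second coordinates. The coefficients of the highest and lowest powers of $y$ in $f^*$ are then units of $\Q(z)[x^{\pm1}]$. Division with remainder shows that $R/f^*R$ is a free right module over this ring. If $m$ annihilates $\Delta^1(X_f)$, its class in $R/f^*R$ is a torsion element by Lemma \ref{l:plane}, and hence zero. By \eqref{eq:gauss}, $m\in f^*\Z[\h]$. So $\Delta^1(X_f)$ is dense.

\smallskip
(2) $\Rightarrow$ (3). The set $I=L_{f^*}f^*$ is a finitely generated left ideal of $\Z[\h]$ containing $f^*$, and we have to show that $1\in RI=\Q(z)I$. The ring $R$ is a quantum torus in two variables over a field, with a parameter which is not a root of unity. Such a ring is hereditary, i.e., its left ideals are projective \cite{Jat}. Hence there are finitely many $R$-linear maps $\tau_i\colon RI\to R$ and elements $g_i\in RI$ with
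\begin{equation}\label{eq:dualbasis}
h=\sum\nolimits_i\tau_i(h)g_i\qquad\text{for all }h\in RI.
\end{equation}
Rescaling $\tau_i$ and $g_i$ by elements of $\Q(z)$, we may assume that $\tau_i(I)\subset\Z[\h]$.

Put $m_i=\tau_i(f^*)$ and let $w\in L_{f^*}$. The Ore condition in $\Z[\h]$ provides $b\ne0$ and $b'$ with $b(wf^*)=b'f^*$, so that $bw=b'$. Applying $\tau_i$ gives $b\,\tau_i(wf^*)=b'm_i=bwm_i$. Therefore $wm_i=\tau_i(wf^*)\in\Z[\h]$. Thus $m_i$ annihilates the dense subgroup $\Delta^1(X_f)$, and $m_i=f^*q_i$ with $q_i\in\Z[\h]$. Taking $h=f^*$ in \eqref{eq:dualbasis} we find that $1=\sum_iq_ig_i\in RI$.

\smallskip
(3) $\Rightarrow$ (2). If $m$ annihilates $\Delta^1(X_f)$, then $wm\in\Z[\h]$ and $gm=f^*(wm)$. By \eqref{eq:gauss}, $m$ annihilates $X_f$. So $\Delta^1(X_f)$ is dense.

\smallskip
(3) $\Rightarrow$ (4). This follows from $\|vg\|_2=\|vf^*w\|_2\le\|w\|_1\|vf^*\|_2$.

\smallskip
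(4) $\Rightarrow$ (3). The Fourier transform in $z$ identifies $\ell^2(\h,\C)$ with $L^2(\s,\ell^2(\Z^2))$. In the fibre over $\theta$, right multiplication by $x^{i'}y^{j'}z^r$ sends the basis vector $\delta_{(i,j)}$ to $\theta^{r-i'j}\delta_{(i+i',j+j')}$. Let $T_\theta$ be the operator induced by $f^*$. It is strongly continuous in $\theta$, so (4) gives $\|T_\theta v\|_2\ge c|g(\theta)|\,\|v\|_2$ for all $\theta$. As $T_\theta$ lies in a twisted group von Neumann algebra of $\Z^2$, which is finite, it is invertible whenever $g(\theta)\ne0$.

We estimate the inverse in the norms $\|v\|_{(r)}=\|(1+|n|)^rv_n\|_2$, $r=2,3$, by the method of Combes and Thomas \cite{CoT}. Below, $C$ denotes constants independent of $\theta$. For $0<\kappa\le1$ and $L\ge1$ let $\omega$ be multiplication by $\min(1+\kappa|n|,L)^r$. Since $T_\theta$ has bounded range and coefficients, $\|\omega T_\theta\omega^{-1}-T_\theta\|\le C\kappa$, uniformly in $L$. If $\kappa$ is a sufficiently small fixed multiple of $|g(\theta)|$, it follows that $\|\omega T_\theta^{-1}\omega^{-1}\|\le C/|g(\theta)|$. Letting $L\to\infty$ we obtain
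\[
\|T_\theta^{-1}v\|_{(r)}\le C|g(\theta)|^{-r-1}\|v\|_{(r)} .
\]
The formula for the fibre operators also shows that $\|(T_\theta-T_{\theta'})v\|_{(2)}\le C|\theta-\theta'|\,\|v\|_{(3)}$. Put $v_\theta=T_\theta^{-1}\delta_0$. Since $v_\theta-v_{\theta'}=T_\theta^{-1}(T_{\theta'}-T_\theta)v_{\theta'}$, we have
\[
\|v_\theta\|_{(2)}\le\frac{C}{|g(\theta)|^3},\qquad\|v_\theta-v_{\theta'}\|_{(2)}\le\frac{C|\theta-\theta'|}{|g(\theta)|^3|g(\theta')|^4}.
\]
So $\theta\mapsto g(\theta)^7v_\theta$ has bounded local Lipschitz constant for $\|\cdot\|_{(2)}$ away from the zeros of $g$, and tends to $0$ at these zeros. It therefore extends to a Lipschitz function on $\s$. This function is the transform of an element $w$ with $wf^*=g^7$ and
\[
\sum_{n\in\Z^2,\ r\in\Z}(1+|n|)^4(1+r^2)\,|w_{n,r}|^2<\infty .
\]
By the Cauchy--Schwarz inequality $w$ is summable, and its real part satisfies (3) with $g^7$ in place of $g$.
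\end{proof}

\subsection{Examples}

\begin{exam}
Let $f=k-u_1-u_1^{-1}-u_2-u_2^{-1}\in R_2$ with $k\ge0$. For $k\ge4$ the set $\mathsf U(f)$ has at most one point, and $X_f$ is a factor of a full shift. For $k\le3$ it is a curve, and $X_f$ has no cover of finite type.
\end{exam}

\begin{exam}
The polynomial $f=3+x+y-z\in\Z[\h]$ defines a nonexpansive action \cite[Example 3.7]{GSV}. In the notation of the last proof,
\[
\|T_\theta v\|_2\ge(|3-\theta|-2)\|v\|_2\ge\tfrac12|1-\theta|^2\|v\|_2 .
\]
So Theorem \ref{t:heis} (4) holds with $g=(1-z)^2$. Hence $X_f$ is a factor of a full shift and has an equal-entropy symbolic cover. The same argument, with $g=(1-z^4)^2$, applies to $3+x^2+y^2-z^4$ from \cite[Example 3.11]{GSV}.
\end{exam}

\begin{exam}
The nonexpansive action defined by $f=2+x+y+z$ (\cite[Example 3.10]{GSV}) has no cover of finite type. To see this let $p$ be odd and $\theta=-e^{\pi i/p}$, a primitive $p$-th root of unity. For any $\alpha,\beta\in\s$ there is a $p$-dimensional unitary representation of $\h$ in which $z$, $x^p$ and $y^p$ act as the scalars $\theta$, $\alpha$ and $\beta$. By the $q$-binomial theorem $(x+y)^p$ acts as $\alpha+\beta$. Conjugation by $xy^{-1}$ multiplies $x+y$ by $z$, so every $p$-th root of $\alpha+\beta$ is an eigenvalue of $x+y$. Thus $f$ is not invertible modulo $\mathcal J_\theta$ if $|2+\theta|^p\le2$. As $|2+\theta|^2\le1+2\pi^2/p^2$, this happens for all large odd $p$, and Corollary \ref{c:allan} applies.

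The same reasoning works for $1+x+y$. In contrast, the commutative polynomials $2+u_1+u_2+u_3$ and $1+u_1+u_2$ are atoral and define factors of full shifts.
\end{exam}

\subsection*{Remark}
Two questions are not settled here. We have not shown that the equal-entropy cover in Theorem \ref{t:main} can be chosen sofic. Also, Theorem \ref{t:heis} (4) is a spectral criterion rather than an algorithm. Already for $g=1$, deciding it is the problem of effectively recognising expansiveness raised in \cite{LS2} and \cite{GSV}.

\end{document}
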